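\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Tc}{\mathcal{T}_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tube}{\operatorname{Tube}}
\renewcommand{\phi}{\varphi}

\title{\textbf{The convex topology of infinite-dimensional symmetric spaces and bulging tubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
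We study Monod's convex topology on Hadamard manifolds of infinite dimension. We prove that on the complex and quaternionic hyperbolic spaces it equals the weak topology of the Hilbert ball. In particular it is Hausdorff, which answers a question of Monod restated by Lytchak and Petrunin. The proof rests on an explicit family of geodesically convex sets, which we call bulging tubes. We also give an obstruction to the Hausdorff property. Together these results show that the convex topology of an irreducible symmetric space of noncompact type is Hausdorff exactly in rank one, and Hausdorff on balls exactly in finite rank. In contrast with finite dimensions, pinched negative curvature is not enough: there are homogeneous Hadamard manifolds with curvature arbitrarily close to $-1$ whose convex topology is not Hausdorff on any ball.
\end{abstract}
\maketitle

\section{Introduction}

A complete CAT(0) space that is not locally compact has several candidates for a weak topology, see the survey by Ba\v{c}\'ak~\cite{Bacak}. In his work on superrigidity, Monod~\cite{Monod} introduced the \emph{convex topology} $\Tc$, also called the coconvex topology. It is the coarsest topology in which all metrically closed convex sets are closed. On a Hilbert space it is the usual weak topology, and in general it makes closed balls compact. Its separation properties are much less clear, because the half-spaces of a CAT(0) space are rarely convex. The following question of Monod is recorded as open by Lytchak and Petrunin~\cite[Problem 1.6]{LP}.
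\begin{quote}
\centering
\emph{Is the convex topology of the infinite-dimensional complex hyperbolic space Hausdorff?}
\end{quote}

\subsection{The convex topology in finite rank}
Lytchak and Petrunin~\cite[Prop.~1.5]{LP} prove that $\Tc$ is Hausdorff for CAT(0) planes, for finite-dimensional cube complexes, and for finite-dimensional Hadamard manifolds of pinched negative curvature. The last case uses Anderson's~\cite{Anderson} convex sets together with local compactness. On the other hand, $\Tc$ is not Hausdorff on the Euclidean cone over a Hilbert space, by Kell~\cite{Kell}, nor on finite-dimensional irreducible symmetric spaces of higher rank~\cite[Prop.~6.5]{LP}.

Let $\K$ be $\R$, $\C$ or the quaternions $\mathbb{H}$, and let $H$ be an infinite-dimensional Hilbert space over $\K$. The open unit ball $\B\subset H$ is a model of the hyperbolic space $\K\mathrm{H}^\infty$. Over $\R$ its geodesics are straight, so $\Tc$ is the weak topology by the Hahn--Banach theorem, as Monod observed. Over $\C$ and $\mathbb{H}$ the geodesics are circular arcs and this argument breaks down. Our main result is that the conclusion survives.

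\begin{theorem}[Rank one version]\label{thm:rankone}
The convex topology of $\K\mathrm{H}^\infty=\B$ is the restriction to $\B$ of the weak topology of $H$. In particular, it is Hausdorff.
\end{theorem}

The description extends to the sphere at infinity.

\begin{corollary}\label{cor:closedball}
On the closed unit ball $\overline{\B}$, consider the coarsest topology in which the norm closure of every geodesically convex subset of $\B$ is closed. This is the weak topology, so it is compact and Hausdorff.
\end{corollary}

For $1\leq p<\infty$, the symmetric space $X_\K(p,\infty)$ of rank $p$ is modeled on the ball of operators $\K^p\to H$ of norm less than $1$. Here the same description holds on bounded sets.

\begin{theorem}[Finite rank version]\label{thm:finiterank}
On every bounded subset of $X_\K(p,\infty)$, the convex topology agrees with the weak topology of the Hilbert space $H^p$.
\end{theorem}

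Boundedness cannot be dropped when $p\geq 2$, and the convex topology fails to be Hausdorff even on balls when the rank is infinite, see Section~\ref{ssec:beyond}.

\subsection{Applications}
Our results decide the Hausdorff property for all irreducible symmetric spaces of noncompact type. In infinite dimensions we use this term in the sense of Duchesne~\cite{Duchesne15}, whose classification is recalled in Section~\ref{ssec:classification}.

\begin{theorem}\label{thm:classification}
Let $X$ be an irreducible symmetric space of noncompact type, of finite or infinite dimension.
\begin{enumerate}
\item If $X$ has rank one, then $\Tc$ is Hausdorff.
\item If $X$ has finite rank at least two, then $\Tc$ is Hausdorff on every ball but not on $X$.
\item If $X$ has infinite rank, then $\Tc$ is not Hausdorff on any ball.
\end{enumerate}
\end{theorem}

The curvature of $\K\mathrm{H}^\infty$ lies in $[-4,-1]$, so the finite-dimensional theory suggests that Theorem~\ref{thm:rankone} might follow from pinching alone. It does not.

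\begin{theorem}\label{thm:pinched}
For every $\lambda>1$ there is a separable homogeneous Hadamard manifold with sectional curvature in $[-\lambda^2,-1]$ whose convex topology is not Hausdorff on any ball.
\end{theorem}

\subsection{Bulging tubes and orthogonal sequences}
To separate two points in $\Tc$ one has to cover the whole space by finitely many closed convex sets, none containing both points. The unit sphere of $H$ is not compact, so small convex neighborhoods of points at infinity do not suffice. However, $\B$ is covered by finitely many Euclidean tubes of any given width around parallel $\K$-affine hyperplanes. These tubes need not be convex. Theorem~\ref{thm:tube} shows that a tube of width $\eps$ becomes convex if we let it bulge by about $\sqrt{\eps}$ in the interior of the ball. The resulting sets are explicit relatives of the convex sets of Anderson~\cite{Anderson} and Bowditch~\cite{Bowditch}, with estimates independent of the dimension.

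The negative results come from doubly indexed families of points whose two iterated weak limits differ. By Ramsey's theorem, every finite cover by closed convex sets has a member containing both limits. Playing iterated weak limits against a finite cover is an idea of Lytchak and Petrunin~\cite[Sec.~4]{LP}, who apply it to the cone over a tree.

\subsection{Organization}
The background on the convex topology and on symmetric spaces is in Section~\ref{sec:setup}. Section~\ref{sec:tubes} introduces bulging tubes and establishes their convexity. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:rankone} and~\ref{thm:finiterank}, followed by the obstruction in infinite rank. Theorems~\ref{thm:classification} and~\ref{thm:pinched} are proved in Section~\ref{sec:applications}.

\section{The convex topology and symmetric spaces}\label{sec:setup}

This section fixes notation and states the known results that we use. Unless we say otherwise, \emph{convex} means geodesically convex, \emph{closed} means metrically closed, and a \emph{ball} in a CAT(0) space is a closed metric ball of positive radius. Our references are Bridson and Haefliger~\cite{BH} for CAT(0) spaces and Lang~\cite{Lang} for Riemannian Hilbert manifolds.

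\subsection{The convex topology}
Let $X$ be a complete CAT(0) space. The complements of finite unions of closed convex sets form a basis of $\Tc$. If $Y\subset X$ is closed and convex, then $\Tc$ induces on $Y$ the convex topology of $Y$. Balls, closed neighborhoods $\{d(\cdot,C)\leq r\}$ of convex sets $C$, and fixed sets of isometries are all closed and convex.

\begin{lemma}\label{lem:cover}
Two points of $X$ have disjoint $\Tc$-neighborhoods if and only if $X$ is a finite union of closed convex sets none of which contains both points.
\end{lemma}
\begin{proof}
Basic neighborhoods of $x$ and $y$ have the form $X\setminus\bigcup C_i$ and $X\setminus\bigcup D_j$, where no $C_i$ contains $x$ and no $D_j$ contains $y$. They are disjoint exactly when the $C_i$ and $D_j$ together cover $X$.
\end{proof}

Covering by small balls, we see that $\Tc$ is Hausdorff on compact convex sets. We will also use two results of Lytchak and Petrunin~\cite[Props.~1.5 and~6.5]{LP}.

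\begin{proposition}\label{prop:LP}
Let $X$ be a finite-dimensional Hadamard manifold. If $X$ has pinched negative curvature, then $\Tc$ is Hausdorff. If $X$ is an irreducible symmetric space of rank at least two, then $\Tc$ is not Hausdorff.
\end{proposition}

\subsection{Hadamard manifolds}
A \emph{Hadamard manifold} is a simply connected, metrically complete Riemannian manifold of nonpositive sectional curvature, modeled on a Hilbert space. Such a manifold $X$ is a CAT(0) space. By the Cartan--Hadamard theorem~\cite[Ch.~IX]{Lang}, each map $\exp_x$ is a diffeomorphism, its inverse $\log_x:X\to T_xX$ is $1$-Lipschitz, and $|\log_x y|=d(x,y)$. The next inequality is standard.

\begin{lemma}\label{lem:log}
Let $C$ be a nonempty closed convex subset of a Hadamard manifold $X$, let $x\in X$, and let $y$ be the point of $C$ nearest to $x$. Then
\[
\langle \log_x z,\log_x y\rangle\geq d(x,C)^2\quad\text{for all }z\in C.
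\]
\end{lemma}
\begin{proof}
Put $\delta=d(x,y)$. Since $y$ is the nearest point, we have $d(x,z)^2\geq \delta^2+d(y,z)^2$ by~\cite[Prop.~II.2.4]{BH}. Since $\log_x$ is $1$-Lipschitz, we also have
\[
d(y,z)^2\geq d(x,z)^2+\delta^2-2\langle \log_x z,\log_x y\rangle .
\]
Adding the two inequalities gives the claim.
\end{proof}

\subsection{Symmetric spaces of finite rank}\label{ssec:finiterank}
Scalars act on $H$ from the right, and the inner product of $H$ is $\K$-linear in the second variable. For a linear map $Z:\K^p\to H$ we write $\|Z\|$ for the operator norm and $|Z|$ for the Hilbert--Schmidt norm. The latter identifies the space of such maps with $H^p$. The set
\[
X_\K(p,\infty)=\{Z:\K^p\to H \mid \|Z\|<1\}
\]
is a Hadamard manifold for the metric
\[
ds^2=\operatorname{Re}\operatorname{tr}\big((1-Z^*Z)^{-1}dZ^*(1-ZZ^*)^{-1}dZ\big).
\]
By taking graphs, it is identified with the space of $p$-dimensional subspaces of $\K^p\oplus H$ on which the form
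\[
Q\big((\alpha_1,\xi_1),(\alpha_2,\xi_2)\big)=\langle\alpha_1,\alpha_2\rangle-\langle\xi_1,\xi_2\rangle
\]
is positive definite, see Duchesne~\cite{Duchesne13}. The group $G$ of bounded invertible operators preserving $Q$ acts transitively by the isometries
\begin{equation}\label{eq:action}
\begin{pmatrix}a&b\\ c&d\end{pmatrix}\cdot Z=(c+dZ)(a+bZ)^{-1}.
\end{equation}
At the origin the logarithm is
\begin{equation}\label{eq:log}
\log_0 Z=Z\,\theta(Z^*Z),\qquad \theta(t)=\frac{\operatorname{artanh}\sqrt t}{\sqrt t}.
\end{equation}
Hence a subset is bounded if and only if it lies in $\{\|Z\|\leq\rho\}$ for some $\rho<1$. Comparing $ds$ with $|dZ|$, and using straight segments for the upper bound, we get
\begin{equation}\label{eq:lipschitz}
|Z-W|\leq d(Z,W)\leq \frac{|Z-W|}{1-\rho^2}\qquad\text{if }\|Z\|,\|W\|\leq\rho.
\end{equation}

The \emph{weak topology} of $X_\K(p,\infty)$ is the one induced by the weak topology of $H^p$. In~\eqref{eq:action}, the matrix $a+bZ$ lies in a finite-dimensional space, so it depends continuously on $Z$ for the weak topology. It follows that $G$ acts by weak homeomorphisms.

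For $p=1$ we obtain $\K\mathrm{H}^\infty=\B$. The complex case is the Hilbert ball studied by Goebel and Reich~\cite{GR}, where the weak continuity of~\eqref{eq:action} and the relation between weak limits and asymptotic centers of bounded sequences are classical.

\subsection{Symmetric spaces of infinite rank}\label{ssec:classification}
Let $P_\infty$ be the set of positive invertible operators $A$ on a separable infinite-dimensional real Hilbert space such that $A-1$ is Hilbert--Schmidt. With the metric $|A^{-1/2}\,dA\,A^{-1/2}|$ it is a Hadamard manifold, see~\cite{Larotonda,Duchesne15}. The group $\mathrm{GL}^2_\infty(\R)$ of invertible Hilbert--Schmidt perturbations of the identity acts transitively by the isometries $g\cdot A=gAg^*$. The logarithm is
\[
\log_A B=A^{1/2}\log(A^{-1/2}BA^{-1/2})A^{1/2}.
\]

A \emph{symmetric space of noncompact type} is a separable, simply connected Riemannian symmetric space with nonpositive curvature operator and no Euclidean factor. By Duchesne's classification~\cite[Thm.~1.8]{Duchesne15}, an irreducible one of infinite dimension and finite rank $p$ is homothetic to some $X_\K(p,\infty)$. An irreducible one of infinite rank is homothetic to the symmetric space of the Hilbert--Schmidt version of one of the groups
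\begin{gather*}
\mathrm{GL}_\infty(\K),\quad \mathrm{O}(\infty,\infty),\quad \mathrm{U}(\infty,\infty),\quad \mathrm{Sp}(\infty,\infty),\\
\mathrm{O}^*(\infty),\quad \mathrm{Sp}_\infty(\R),\quad \mathrm{O}_\infty(\C),\quad \mathrm{Sp}_\infty(\C).
\end{gather*}

\section{Bulging tubes}\label{sec:tubes}

We now construct the convex sets behind Theorem~\ref{thm:rankone}. We define them, prove their convexity by a maximum principle along geodesics, and then explain why ordinary tubes would not do.

\subsection{Bulging tubes in the Hilbert ball}
An \emph{affine contraction} is a map $A:H\to H'$ to another Hilbert space over $\K$ of the form $A(z)=Lz-b$, where $b\in H'$ and $L$ is $\K$-linear with $\|L\|\leq1$.

\begin{definition}
The \emph{bulging tube} of width $\eps>0$ of an affine contraction $A$ is
\[
\Tube(A,\eps)=\Big\{z\in\B \;\Big|\; |A(z)|^2\leq \eps^2+2\eps\sqrt{1-|z|^2}\Big\}.
\]
\end{definition}

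This is a closed set, and it lies between two ordinary tubes:
\begin{equation}\label{eq:sandwich}
\{z\in\B\mid |A(z)|\leq\eps\}\subset\Tube(A,\eps)\subset\{z\in\B\mid |A(z)|\leq\sqrt{\eps^2+2\eps}\}.
\end{equation}

\subsubsection{Lifts of geodesics}
Every unit speed geodesic $\gamma$ of $\B$ is the image of a diameter $t\mapsto e\tanh t$, with $|e|=1$, under some $g\in G$. Set $(\alpha(t),\xi(t))=g(\cosh t,\,e\sinh t)\in\K\oplus H$. Then $\gamma=\xi\alpha^{-1}$, and since $g$ is linear and preserves $Q$ we have
\begin{equation}\label{eq:lift}
\begin{gathered}
\alpha''=\alpha,\qquad \xi''=\xi,\\
|\xi|^2=|\alpha|^2-1,\qquad |\xi'|^2=|\alpha'|^2+1,\qquad \langle\xi',\xi\rangle=\overline{\alpha'}\alpha .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:geodesic}
Put $c=|\alpha|$, $\omega=\alpha^{-1}\alpha'$ and $m=|\omega|^2$. Then:
\begin{enumerate}
\item $c=(1-|\gamma|^2)^{-1/2}$;
\item $(c^2)''=2c^2(1+m)$ and $c''\leq c(1+m)$;
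\item $|\xi'-\xi\omega|^2=1-m$, and in particular $m\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $|\gamma|^2=|\xi|^2/c^2=1-c^{-2}$. For part (2), we have
\[
2cc''\leq 2cc''+2(c')^2=(c^2)''=2|\alpha|^2+2|\alpha'|^2=2c^2(1+m).
\]
For part (3), the relations~\eqref{eq:lift} give $\langle\xi',\xi\omega\rangle=\overline{\alpha'}\alpha\omega=|\alpha'|^2$ and $|\xi\omega|^2=(c^2-1)m=|\alpha'|^2-m$. Therefore
\[
|\xi'-\xi\omega|^2=(|\alpha'|^2+1)-2|\alpha'|^2+(|\alpha'|^2-m)=1-m.\qedhere
\]
\end{proof}

\subsubsection{Convexity of bulging tubes}

\begin{theorem}\label{thm:tube}
For every affine contraction $A$ and every $\eps>0$, the set $\Tube(A,\eps)$ is convex in $\K\mathrm{H}^\infty$.
\end{theorem}
\begin{proof}
Write $A(z)=Lz-b$, fix a unit speed geodesic $\gamma$, and keep the notation of Lemma~\ref{lem:geodesic}. Define
\[
f=L\xi-b\alpha,\qquad s=\eps c>0,\qquad F=|f|^2-s^2-2s.
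\]
We have $A(\gamma)=f\alpha^{-1}$, so Lemma~\ref{lem:geodesic}(1) gives
\[
F=c^2\Big(|A(\gamma)|^2-\eps^2-2\eps\sqrt{1-|\gamma|^2}\Big).
\]
Thus $\gamma(t)$ belongs to the tube exactly when $F(t)\leq0$. It is enough to show that the smooth function $F$ has no positive local maximum. We will prove that $F''\geq 2F$ wherever $F>0$.

Since $f''=f$, we have $(|f|^2)''=2|f|^2+2|f'|^2$. Using Lemma~\ref{lem:geodesic}(2) and then substituting $|f|^2=F+s^2+2s$, we obtain
\begin{equation}\label{eq:second}
\begin{aligned}
\tfrac12F''&\geq |f|^2+|f'|^2-(s^2+s)(1+m)\\
&=F+|f'|^2+s(1-m)-s^2m.
\end{aligned}
\end{equation}

Next, $\alpha\omega=\alpha'$ implies that $f'-f\omega=L(\xi'-\xi\omega)$. By Lemma~\ref{lem:geodesic}(3) this vector has norm at most $\sqrt{1-m}$. The triangle and Cauchy--Schwarz inequalities now yield
\[
m|f|^2=|f\omega|^2\leq\big(|f'|+\sqrt{1-m}\big)^2\leq\big(|f'|^2+s(1-m)\big)\Big(1+\frac1s\Big).
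\]
Where $F>0$ we have $|f|^2>s^2+s=s^2(1+1/s)$, and hence
\[
s^2m\leq |f'|^2+s(1-m).
\]
Together with~\eqref{eq:second}, this gives $F''\geq2F$ at such points.
\end{proof}

\subsection{Failure of convexity for ordinary tubes}
Over $\R$ the smaller set in~\eqref{eq:sandwich} is already convex. Over $\C$ some bulging is needed at every width.

\begin{example}
Let $0<\eps<1$. We claim that $\{|z_1|\leq\eps\}$ is not convex in the unit ball of $\C^2$. Take $\kappa>0$ small and put $a=\eps+\kappa/2$. For $0<q<\sqrt{1-a^2}$ and $r^2=a^2+q^2$, the map
\[
\zeta\longmapsto (a,q)+\zeta\,\frac{\sqrt{1-r^2}}{r}\,(-q,a)
\]
embeds the Poincar\'e disc as a totally geodesic complex line. By continuity we can choose $q$ so that $q\sqrt{1-r^2}/r=\kappa$, and then $z_1=a-\kappa\zeta$ on this line. The geodesic with ideal endpoints $\zeta=e^{\pm i\pi/4}$ passes through $\zeta=\sqrt2-1$, where $|z_1|=\eps+(\frac32-\sqrt2)\kappa>\eps$. At both endpoints, however, $|z_1|=\eps-\frac12(\sqrt2-1)\kappa+O(\kappa^2)<\eps$.
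\end{example}

\section{The convex topology of symmetric spaces}\label{sec:proofs}

\subsection{Finite covers by tubes}
Both positive theorems are proved by comparing the two topologies in each direction. The main step is to cover a weakly closed set by finitely many closed convex sets that avoid a given point.

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
We first show that $\Tc$ contains the weak topology. It suffices to prove that $\ell(z)=\langle e,z\rangle$ is $\Tc$-continuous on $\B$ for every unit vector $e\in H$. Let $K$ be a nonempty closed subset of the closed unit ball of $\K$, and let $x\in\B$ satisfy $\ell(x)\notin K$. Choose $\eps>0$ with
\[
\sqrt{\eps^2+2\eps}<\operatorname{dist}(\ell(x),K).
\]
Since $K$ is compact, it is covered by the open $\eps$-balls around finitely many points $b_1,\dots,b_k\in K$. By Theorem~\ref{thm:tube}, the sets $\Tube(\ell-b_i,\eps)$ are closed and convex. By~\eqref{eq:sandwich}, they cover $\B\cap\ell^{-1}(K)$ and none of them contains $x$. The complement of their union is therefore a $\Tc$-neighborhood of $x$ disjoint from $\ell^{-1}(K)$. This proves that $\B\cap \ell^{-1}(K)$ is $\Tc$-closed, so $\ell$ is continuous.

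For the other inclusion, let $C\subset\B$ be nonempty, closed and convex, and let $x\in\B\setminus C$. We need a weak neighborhood of $x$ that misses $C$. Since $G$ acts transitively by isometries that are weak homeomorphisms, we may assume that the point of $C$ nearest to $x$ is $0$. The geodesics issuing from $0$ are radii, and the metric at $0$ is $\operatorname{Re}\langle\cdot,\cdot\rangle$. Every nonzero $z\in C$ makes an angle at least $\pi/2$ with $x$ at $0$, by~\cite[Prop.~II.2.4]{BH}. Hence the weakly open set $\{z\mid\operatorname{Re}\langle x,z\rangle>0\}$ contains $x$ and misses $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closedball}]
The norm closure of $\Tube(A,\eps)$ contains $\{z\in\overline{\B}\mid |A(z)|<\eps\}$, and it is contained in $\{z\in\overline{\B}\mid |A(z)|\leq\sqrt{\eps^2+2\eps}\}$. So the first half of the previous proof shows that every linear functional is continuous for the topology in the statement.

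Conversely, let $C\subset\B$ be convex and let $x$ lie in its weak closure in $\overline\B$. If $|x|<1$, then $x$ lies in the metric closure of $C$ by Theorem~\ref{thm:rankone}, and so in its norm closure by~\eqref{eq:lipschitz}. If $|x|=1$, the inequality $|z-x|^2\leq2-2\operatorname{Re}\langle x,z\rangle$ for $z\in\B$ gives the same conclusion. Thus the norm closure of $C$ is weakly closed.
\end{proof}

On bounded sets we can replace bulging tubes by metric neighborhoods of totally geodesic subspaces, and these are available in every finite rank.

\begin{proof}[Proof of Theorem~\ref{thm:finiterank}]
Write $X=X_\K(p,\infty)$. It is enough to treat a ball $B\subset X$.

Let $C\subset X$ be nonempty, bounded, closed and convex, and let $(Z_i)$ be a net in $C$ converging weakly to $Z\in X$. We claim that $Z\in C$. After applying an element of $G$ we may assume that $Z=0$. The $p\times p$ matrices $\theta(Z_i^*Z_i)$ in~\eqref{eq:log} are uniformly bounded, so $\log_0Z_i$ converges weakly to $0$. Lemma~\ref{lem:log} then gives $d(0,C)=0$, proving the claim. Consequently $\Tc$ is contained in the weak topology on $B$. Moreover $B$ is weakly compact, being a weakly closed subset of $\{\|Z\|\leq\rho\}$ for some $\rho<1$.

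Now let $K\subset B$ be weakly closed and let $Z_0\in B\setminus K$. We will find, for each $Z\in K$, a closed convex set $C_Z$ that avoids $Z_0$ and contains a weak neighborhood of $Z$ in $B$. Finitely many of these sets cover $K$ by compactness, and it follows that $K$ is $\Tc$-closed.

To construct $C_Z$ we move the whole configuration by an element of $G$, so that $Z=0$ and $Z_0\neq0$. Choose $\rho<1$ with $\|W\|\leq\rho$ for all $W\in B$, and let $\Pi$ be the orthogonal projection of $H$ onto the image of $Z_0$. The set
\[
Y=\{W\in X\mid \Pi W=0\}
\]
is the fixed set of the isometry $W\mapsto(1-2\Pi)W$. It is therefore closed and convex, and it does not contain $Z_0$. For $W\in B$, the estimate~\eqref{eq:lipschitz} gives
\[
d(W,Y)\leq d(W,W-\Pi W)\leq\frac{|\Pi W|}{1-\rho^2}.
\]
The right-hand side vanishes at $W=0$, and it is weakly continuous because $\Pi W$ ranges in a finite-dimensional space. So $C_Z=\{W\mid d(W,Y)\leq \frac12 d(Z_0,Y)\}$ has the required properties.
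\end{proof}

\subsection{Beyond finite rank}\label{ssec:beyond}
We now develop an obstruction to the Hausdorff property and apply it to $P_\infty$.

\begin{definition}
A sequence $(x_n)$ in a Hadamard manifold is \emph{orthogonal at $x$} if the vectors $\log_xx_n$ are bounded and pairwise orthogonal.
\end{definition}

\begin{lemma}\label{lem:orthogonal}
Suppose that $(x_n)$ is orthogonal at $x$ and that $d(x,x_n)\leq R$ for all $n$. If a closed convex set $C$ contains $x_n$ for $N\geq 1$ different indices $n$, then $d(x,C)\leq R/\sqrt N$.
\end{lemma}
\begin{proof}
The average $v$ of the corresponding $N$ vectors $\log_xx_n$ has norm at most $R/\sqrt N$. Averaging the inequality of Lemma~\ref{lem:log} gives $d(x,C)^2\leq|v|\,d(x,C)$.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $(S_n)$ and $(T_k)$ be sequences of isometries of a Hadamard manifold $X$ with $S_nT_k=T_kS_n$ for all $n,k$. Let $y,y_1,y_2,z_1,z_2\in X$ be such that
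\begin{enumerate}
\item $(T_ky)$ is orthogonal at $y_1$, and $(S_ny_1)$ is orthogonal at $z_1$;
\item $(S_ny)$ is orthogonal at $y_2$, and $(T_ky_2)$ is orthogonal at $z_2$.
\end{enumerate}
If $z_1\neq z_2$, then $\Tc$ is not Hausdorff on any closed convex set containing all the points $S_nT_ky$.
\end{proposition}
\begin{proof}
Let $R$ bound the distances from the terms of each of the four sequences to the point at which it is orthogonal. Suppose that finitely many closed convex sets cover the points $x_{nk}=S_nT_ky$. By Lemma~\ref{lem:cover}, it suffices to show that one of them contains both $z_1$ and $z_2$.

By the bipartite Ramsey theorem, for every $N$ there are $N$-element sets $I,J$ such that a single member of the cover contains all $x_{nk}$ with $(n,k)\in I\times J$. Since the cover is finite, one member $C$ has this property for arbitrarily large $N$.

Fix such $N$, $I$ and $J$. For each $n\in I$, the sequence $(x_{nk})_k$ is orthogonal at $S_ny_1$, because $S_n$ is an isometry. By Lemma~\ref{lem:orthogonal}, the point $S_ny_1$ lies in the closed convex set
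\[
C'=\{x\mid d(x,C)\leq R/\sqrt N\}.
\]
Applying the lemma to $C'$ and the sequence $(S_ny_1)$, we get $d(z_1,C')\leq R/\sqrt N$. Hence $d(z_1,C)\leq2R/\sqrt N$, and letting $N$ grow gives $z_1\in C$. Since also $x_{nk}=T_kS_ny$, the same argument with the two indices exchanged gives $z_2\in C$.
\end{proof}

\begin{proposition}\label{prop:Pinfty}
The convex topology of $P_\infty$ is not Hausdorff on any ball.
\end{proposition}
\begin{proof}
By homogeneity we may consider balls centered at the identity. Fix an orthonormal basis consisting of a vector $e_0$ and two sequences $(e_n)_{n\geq1}$ and $(e'_k)_{k\geq1}$. For $h>0$, let $D(h)\in P_\infty$ multiply $e_0$ by $h$ and fix $e_0^\perp$. For $r>0$ and a unit vector $e\perp e_0$, let $U(r,e)$ be the shear
\[
v\longmapsto v+\sqrt r\,\langle e,v\rangle e_0 .
\]
These shears belong to $\mathrm{GL}^2_\infty(\R)$ and commute with each other.

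We first find a point $D(h')$ at which the sequence $U(r,e_n)\cdot D(h)$ is orthogonal. The operator
\[
B_n=D(h')^{-1/2}\,\big(U(r,e_n)\cdot D(h)\big)\,D(h')^{-1/2}
\]
is the identity on $\{e_0,e_n\}^\perp$. In the basis $e_0,e_n$ of the remaining plane its matrix is $1+E$, where
\[
E=\begin{pmatrix}a&\sqrt b\\ \sqrt b&0\end{pmatrix},\qquad a=\frac{h+r-h'}{h'},\qquad b=\frac r{h'}.
\]
Let $\Lambda(a,b)$ be the upper left entry of $\log(1+E)$. For $n\neq n'$, the Hilbert--Schmidt inner product of $\log B_n$ and $\log B_{n'}$ equals $\Lambda(a,b)^2$. So the sequence is orthogonal at $D(h')$ as soon as $\Lambda(a,b)=0$.

The upper left entries $c_j$ of $E^j$ satisfy $c_0=1$, $c_1=a$ and $c_j=ac_{j-1}+bc_{j-2}$. The power series of the logarithm shows that $\Lambda$ is analytic near $(0,0)$, with
\[
\Lambda(a,b)=a-\frac b2-\frac{a^2}2+\frac{2ab}3-\frac{b^2}4+O\big((|a|+|b|)^3\big).
\]
Write $x=r/h$ and $h'=h(1+\kappa)$, so that $a=(x-\kappa)/(1+\kappa)$ and $b=x/(1+\kappa)$. Then $a-b/2=(x/2-\kappa)/(1+\kappa)$. By the implicit function theorem, the equation $\Lambda=0$ has an analytic solution $\kappa(x)=x/2+O(x^2)$. Along this solution the quadratic terms of $\Lambda$ contribute
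\[
\Big(-\frac18+\frac13-\frac14\Big)x^2+O(x^3)=-\frac{x^2}{24}+O(x^3),
\]
and so $\kappa(x)=x/2-x^2/24+\kappa_3x^3+O(x^4)$ for some constant $\kappa_3$. We conclude that for $h$ near $1$ and $r$ small, the sequence $U(r,e_n)\cdot D(h)$ is orthogonal at $D(\phi_r(h))$, where
\[
\phi_r(h)=h+\frac r2-\frac{r^2}{24h}+\frac{\kappa_3r^3}{h^2}+O(r^4).
\]
The same holds with $e'_k$ in place of $e_n$.

Now take $S_n=U(r,e_n)$, $T_k=U(s,e'_k)$ and $y=D(1)$. Conditions (1) and (2) of Proposition~\ref{prop:grid} hold with
\[
y_1=D(\phi_s(1)),\quad z_1=D(\phi_r(\phi_s(1))),\quad y_2=D(\phi_r(1)),\quad z_2=D(\phi_s(\phi_r(1))).
\]
Using $1/\phi_s(1)=1-s/2+O(s^2)$, we compute
\[
\phi_r(\phi_s(1))-\phi_s(\phi_r(1))=\frac{r^2s-rs^2}{48}+O\big((r+s)^4\big).
\]
For $r=2s$ this equals $s^3/24+O(s^4)$, so $z_1\neq z_2$ for all small $s>0$. The distance from $y$ to $S_nT_ky$ does not depend on $n$ and $k$, and it tends to $0$ with $s$. Proposition~\ref{prop:grid} therefore applies to every ball centered at $y$.
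\end{proof}

\section{Applications}\label{sec:applications}

We begin with the classification, which combines the positive and negative results above.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $X$ is finite-dimensional, its balls are compact and the statement follows from Proposition~\ref{prop:LP}. Suppose that $X$ is infinite-dimensional. Rescaling the metric does not change $\Tc$, so we may assume that $X$ is one of the spaces listed in Section~\ref{ssec:classification}.

Let $X=X_\K(p,\infty)$. The case $p=1$ is Theorem~\ref{thm:rankone}. For $p\geq2$, the topology $\Tc$ is Hausdorff on balls by Theorem~\ref{thm:finiterank}. The operators with image in a fixed $(p+1)$-dimensional subspace of $H$ form a closed convex subset of $X$, which is a finite-dimensional irreducible symmetric space of rank $p$. Its convex topology is not Hausdorff by Proposition~\ref{prop:LP}, so neither is that of $X$.

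Finally, suppose that $X$ has infinite rank. Each group in the list contains a copy of $\mathrm{GL}^2_\infty(\R)$, embedded compatibly with adjoints. For $\mathrm{GL}_\infty(\K)$ the embedding is extension of scalars. Each of the other groups is defined by a form for which the underlying Hilbert space is the Hilbert direct sum of two isotropic subspaces in duality. There the embedding is $g\mapsto\operatorname{diag}(g,(g^*)^{-1})$ in dual orthonormal bases. In all cases we obtain a totally geodesic homothetic embedding of $P_\infty$ in $X$, whose image is closed and convex. By Proposition~\ref{prop:Pinfty}, the topology $\Tc$ is not Hausdorff on any ball centered at a point of this image. Since $X$ is homogeneous, the same is true of every ball.
\end{proof}

The manifolds in Theorem~\ref{thm:pinched} are infinite-dimensional versions of the simplest homogeneous spaces of negative curvature studied by Heintze~\cite{Heintze}.

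\begin{proof}[Proof of Theorem~\ref{thm:pinched}]
Let $H$ be a real Hilbert space with orthonormal basis $(e_n)_{n\geq1}$. Equip $M_\lambda=\R\times H\times H$, with coordinates $(t,u,v)$, with the metric
\[
dt^2+e^{-2t}|du|^2+e^{-2\lambda t}|dv|^2 .
\]
The translations in $(u,v)$ and the maps $(t,u,v)\mapsto(t+\tau,e^\tau u,e^{\lambda\tau}v)$ generate a transitive group of isometries. The function $t$ is $1$-Lipschitz, and on each slab $|t|\leq R$ the metric tensor is comparable to the flat one. Hence $M_\lambda$ is complete.

Every tangent plane is tangent to a totally geodesic submanifold $\R\times V\times V$ with $V\subset H$ finite-dimensional. There the metric has the form $dt^2+\sum e^{-2\lambda_it}dx_i^2$ with $\lambda_i\in\{1,\lambda\}$. The coordinate bivectors diagonalize its curvature operator, with eigenvalue $-\lambda_i^2$ on $\partial_t\wedge\partial_i$ and $-\lambda_i\lambda_j$ on $\partial_i\wedge\partial_j$. So $M_\lambda$ is a Hadamard manifold with sectional curvature in $[-\lambda^2,-1]$.

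For $h>0$ write $y(h)=(\frac12\log h,0,0)$. Fix $a>0$. Let $S_n$ translate $u$ by $\sqrt a\,e_n$, and let $T_k$ translate $v$ by $\lambda^{-1}\sqrt a\,e_k$. These isometries commute.

The totally geodesic submanifold $\{v=0\}$ is the upper half-space model of real hyperbolic space, with height $e^t$. The point $S_ny(h)$ has height $\sqrt h$ and horizontal position $\sqrt a\,e_n$. It lies on a geodesic semicircle of radius $\sqrt{h+a}$ centered at the origin, which passes through $y(h+a)$ in the direction $e_n$. Hence
\[
(S_ny(h))\text{ is orthogonal at }y(\phi(h)),\qquad \phi(h)=h+a.
\]
Similarly, $\{u=0\}$ is a rescaled upper half-space with height $e^{\lambda t}/\lambda$, and
\[
(T_ky(h))\text{ is orthogonal at }y(\psi(h)),\qquad \psi(h)=(h^\lambda+a)^{1/\lambda}.
\]
Conditions (1) and (2) of Proposition~\ref{prop:grid} thus hold with $y=y(1)$, $z_1=y(\phi(\psi(1)))$ and $z_2=y(\psi(\phi(1)))$. Since $\lambda>1$, we have $\psi'(h)=(h/\psi(h))^{\lambda-1}<1$. Therefore
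\[
\psi(\phi(1))=\psi(1+a)<\psi(1)+a=\phi(\psi(1)),
\]
and $z_1\neq z_2$. All the points $S_nT_ky$ lie within distance $\sqrt{2a}$ of $y$. As $a$ is arbitrary and $M_\lambda$ is homogeneous, $\Tc$ is not Hausdorff on any ball.
\end{proof}

\end{document}
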